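\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{fullpage}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}

\title{A short proof of sharp stability for graphs\\ with a critical edge}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $H$ be a graph of chromatic number $k+1\ge3$ with a critical edge. Roberts and Scott proved that an $n$-vertex $H$-free graph with at most $f$ fewer edges than the $k$-partite Tur\'an graph is within $O(f^{3/2}/n)$ edges of being $k$-partite, and within $O(f^{1/2}n)$ edges of the Tur\'an graph itself. We give a short proof from first principles, by counting edges against a maximal packing of complete $k$-partite graphs. No stability theorem, exact extremal theorem or minimum degree theorem is needed.
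\end{abstract}

\section{Introduction}

Let $T_k(n)$ denote the \emph{Tur\'an graph}, the complete $k$-partite graph of order $n$ whose class sizes differ by at most one, and let $t_k(n)$ be its number of edges. The stability theorem of Erd\H{o}s \cite{Erd} and Simonovits \cite{Sim} asserts that if $\chi(H)=k+1\ge3$, then an $H$-free graph with $n$ vertices and $t_k(n)-o(n^2)$ edges differs from $T_k(n)$ in $o(n^2)$ edges.

Much more is true when $H$ has a \emph{critical edge}, that is, an edge whose removal lowers the chromatic number. For such $H$ and large $n$, Simonovits \cite{Sim} showed that $T_k(n)$ is the only extremal graph, and Roberts and Scott found the correct order of the error term in the stability theorem.

\begin{thm}[Roberts--Scott {\cite[Theorem 1.2]{RS}}]\label{turan}
Suppose that $H$ has a critical edge and $\chi(H)=k+1\ge3$. Let $n$ be sufficiently large and let $f\ge0$. Then every $n$-vertex $H$-free graph with at least $t_k(n)-f$ edges can be turned into $T_k(n)$ by $O(f^{1/2}n)$ edge additions and deletions.
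\end{thm}

They deduced this from a bound on the distance to the nearest $k$-partite graph. For $H=K_{k+1}$, F\"uredi \cite{Fur} had shown that this distance is at most $f$. The main theorem of \cite{RS} is the following.

\begin{thm}[Roberts--Scott {\cite[Theorem 1.4]{RS}}]\label{main}
Suppose that $H$ has a critical edge and $\chi(H)=k+1\ge3$. Let $n$ be sufficiently large and let $f\ge0$. Then every $n$-vertex $H$-free graph with at least $t_k(n)-f$ edges has a set of $O(f^{3/2}/n)$ edges whose removal leaves a $k$-partite graph.
\end{thm}

Here the implied constants and the threshold for $n$ depend only on $H$. The statements in \cite{RS} are the case $f=f(n)=o(n^2)$. It is also shown there that the first bound has the right order, and that so does the second for many $H$, cliques among them.

The purpose of this paper is to prove these theorems more simply. The original proof starts from the stability theorem and the critical edge theorem. It discards the vertices of low degree and analyses a nearly proper colouring of the rest to obtain the bound $O(f)$, and then improves this by a second analysis of an optimal partition. The bound $f^{3/2}/n$ appears as a product: there are $O(f/n)$ exceptional vertices, and each costs $O(f^{1/2})$ edges.

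The difficulty lies in the first factor, and later papers reach it in other ways. For cliques, Popielarz, Sahasrabudhe and Snyder \cite{PSS} and Kor\'andi, Roberts and Scott \cite{KRS} repeatedly delete vertices of low degree and invoke the Andr\'asfai--Erd\H{o}s--S\'os theorem \cite{AES}. Gerbner \cite[Lemma 1.5]{Ger} notes that the argument of \cite{PSS} extends to every $H$ with a critical edge, given the minimum degree theorem of Erd\H{o}s and Simonovits \cite{ESval} and a result from \cite{Sim}. Balogh, Clemen, Lavrov, Lidick\'y and Pfender \cite{BCLLP}, again for cliques, use F\"uredi's partition to find a $K_k$ with large degree sum, and colour most vertices by their adjacency to it.

We obtain the first factor from a single count. Suppose that $\tau$ vertices must be deleted to make the graph $k$-partite. Then \emph{every} copy of a suitable fixed blow-up of $K_k$ has degree sum at least $\tau$ below the Tur\'an value of $(1-1/k)n$ per vertex. Summing over a maximal family of disjoint copies gives $n\tau=O(f+1)$. We need no approximate partition to start from, and we never pass to a subgraph of large minimum degree. The critical edge theorem is not used, and comes out as the case $f=0$ of Theorem \ref{turan}.

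The ingredients have clear precedents. Counting the edges sent to a clique goes back to Tur\'an \cite{Tur}, and doing so for a blown-up clique goes back to Erd\H{o}s and Stone \cite{ESt} and to the progressive induction of Simonovits \cite{Sim}. Proposition \ref{block} below is an observation of this classical kind, and is a blown-up form of the colouring in \cite{BCLLP}. The estimate $O(f^{1/2})$ for each exceptional vertex, and the deduction of Theorem \ref{turan}, follow the ideas of \cite{RS}. Our contribution is the count in the proof of Lemma \ref{vertices}, which replaces the stability analysis.

Section \ref{upper} contains all the proofs, and Section \ref{concl} has some closing remarks. We write $\Gamma(x)$ for the neighbourhood of $x$, and $K_k(s)$ for the complete $k$-partite graph with classes of size $s$. Copies of a graph need not be induced. For vertex sets $X$ and $Y$, which may overlap, $e(X)$ is the number of edges inside $X$ and $e(X,Y)=\sum_{x\in X}|\Gamma(x)\cap Y|$. Thus if the vertex set $V$ of $G$ is partitioned into $P$ and $U$, then
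\begin{equation}\label{split}
2e(G)=e(V,P)+e(U,P)+2e(U).
\end{equation}

\section{Upper Bounds}\label{upper}

We use one classical result. It can be proved in a few lines by the same packing count, and we do this at the end of the section.

\begin{thm}[Erd\H{o}s--Stone \cite{ESt}]\label{stone}
Let $q,s\ge1$ be integers and let $\beta>1-1/q$. There is a constant $C\ge0$ such that, for all $n$, every $K_{q+1}(s)$-free graph $G$ on $n$ vertices satisfies $2e(G)\le\beta n^2+C$.
\end{thm}

Fix $H$ as in Theorem \ref{main}, and put $t=|V(H)|$ and $\alpha=1-1/k$. Let $G$ be an $H$-free graph with vertex set $V$, where $|V|=n$ is large and $e(G)\ge t_k(n)-f$. We may assume that $f\le n^2$. A \emph{block} is a copy of $K_k(2t)$ in $G$. Since $\alpha-1/k^2>1-1/(k-1)$, Theorem \ref{stone} provides $C=C(H)$ such that
\begin{equation}\label{free}
2e(X)\le\alpha|X|^2-\frac{|X|^2}{k^2}+C\qquad\text{whenever $X\subseteq V$ contains no block.}
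\end{equation}
We also note that if $n_1+\dots+n_k=n$, then
\begin{equation}\label{sizes}
2\sum_{i<j}n_in_j=\alpha n^2-\sum_i\Big(n_i-\frac nk\Big)^2.
\end{equation}
In particular, $2t_k(n)\ge\alpha n^2-k$.

The main step concerns the deletion of vertices.

\begin{lem}\label{vertices}
Let $\tau$ be the least number of vertices whose removal makes $G$ $k$-partite. Then $\tau=O(f/n)$, and $\tau=0$ if $f<1$.
\end{lem}

The following proposition is the only place where we use the fact that $G$ is $H$-free.

\begin{prop}\label{block}
Let $B$ be a block. Every vertex of $G$ has at most $\alpha|B|$ neighbours in $B$, and the vertices with exactly $\alpha|B|$ neighbours in $B$ induce a $k$-partite graph.
\end{prop}

\begin{proof}
As $H$ has a critical edge, it is contained in the graph formed from $K_k(t)$ by adding an edge inside one class. Consequently,
\begin{quote}
$(*)$\quad no two adjacent vertices have $t$ common neighbours in each of $k-1$ classes of $B$.
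\end{quote}
Indeed, the two vertices, these common neighbours and $t-2$ further vertices of the remaining class would span a copy of $H$.

Suppose that $x\in V$ has at least $\alpha|B|$ neighbours in $B$, that is, $|B\setminus\Gamma(x)|\le2t$. Let $A$ be a class of $B$ in which $x$ has fewest neighbours. Each other class contains at most $t$ vertices of $B\setminus\Gamma(x)$, and so at least $t$ neighbours of $x$. By $(*)$, $x$ has no neighbour in $A$. Hence $\Gamma(x)\cap B=B\setminus A$, which has size exactly $\alpha|B|$. Give $x$ the colour $A$. By $(*)$ again, vertices of the same colour are not adjacent.
\end{proof}

\begin{proof}[\bf Proof of Lemma \ref{vertices}]
By Proposition \ref{block} and the definition of $\tau$, for every block $B$ there are at least $\tau$ vertices with fewer than $\alpha|B|$ neighbours in $B$, and none with more. As $\alpha|B|$ is an integer,
\[
e(V,B)\le\alpha n|B|-\tau .
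\]
Take a maximal family of vertex-disjoint blocks, say $m$ of them. Let $P$ be the set of vertices they cover, and put $U=V\setminus P$ and $u=|U|$. Summing over the family, we get
\[
e(V,P)\le\alpha n(n-u)-m\tau\qquad\text{and}\qquad e(U,P)\le\alpha u(n-u).
\]
By maximality, \eqref{free} applies to $U$. So \eqref{split} gives
\[
2e(G)\le\alpha n^2-m\tau-\frac{u^2}{k^2}+C.
\]
Since $2e(G)\ge\alpha n^2-k-2f$, both $m\tau$ and $u^2$ are $O(f+1)$.

If $u\le n/2$, then $n\le2|P|=4ktm$ and so $n\tau\le4kt\cdot m\tau$. Otherwise $n\tau\le n^2\le4u^2$. In both cases
\begin{equation}\label{tau}
n\tau=O(f+1).
\end{equation}
This proves the lemma for $f\ge1$. For $f<1$ and large $n$ it gives $\tau<1$, so $\tau=0$.
\end{proof}

It remains to put the deleted vertices back.

\begin{proof}[\bf Proof of Theorem \ref{main}]
By Lemma \ref{vertices}, we may assume that $f\ge1$, and we can partition $V$ into independent sets $V_1,\dots,V_k$ and a set $S$ of size $O(f/n)$. Let $M$ be the number of non-adjacent pairs with ends in two different sets $V_i$. Then
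\[
M\le t_k(n)-e(G-S)\le f+n|S|=O(f).
\]

Let $v\in S$ and $r=\min_i|\Gamma(v)\cap V_i|$. Form a set $X$ by choosing $r$ neighbours of $v$ from each $V_i$. As $v$ is adjacent to all of $X$, Proposition \ref{block} shows that $X$ contains no block. Hence, by \eqref{free},
\[
\alpha(kr)^2-2M\le2e(X)\le\alpha(kr)^2-r^2+C,
\]
and so $r\le\sqrt{2M+C}$.

Now add each $v\in S$ to a set $V_i$ attaining its minimum. The number of edges inside the resulting $k$ classes is at most
\[
|S|\sqrt{2M+C}+|S|^2=O\big(f^{3/2}/n+f^2/n^2\big),
\]
which is $O(f^{3/2}/n)$ because $f\le n^2$.
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{turan}]
If $f<1$, then $G$ is $k$-partite by Lemma \ref{vertices} and has at least $t_k(n)$ edges, so it is $T_k(n)$. Let $f\ge1$. By Theorem \ref{main}, deleting $O(f^{3/2}/n)=O(f)$ edges leaves a $k$-partite graph with $t_k(n)-O(f)$ edges, and adding $O(f)$ edges makes it complete $k$-partite. By \eqref{sizes}, each class has size $n/k+O(f^{1/2})$. We therefore reach $T_k(n)$ by moving $O(f^{1/2})$ vertices between classes, changing at most $n$ edges for each. The total number of changes is $O(f+f^{1/2}n)=O(f^{1/2}n)$.
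\end{proof}

Finally, for completeness, we prove the Erd\H{o}s--Stone theorem. The pigeonhole step is the usual one.

\begin{proof}[\bf Proof of Theorem \ref{stone}]
We use induction on $q$; in this proof, implied constants depend on $q$, $s$ and $\beta$. Choose an integer $\ell\ge s$ with $\gamma:=1-1/q+s/(q\ell)<\beta$. Let $G$ be $K_{q+1}(s)$-free, and take a maximal family of vertex-disjoint copies of $K_q(\ell)$. Define $P$, $U$ and $u$ as before. Then $2e(U)\le\gamma u^2+O(1)$: this holds by induction if $q\ge2$, and because $u<\ell$ if $q=1$.

Let $B$ be one of the copies. Fewer than $s\binom{\ell}{s}^q$ vertices have at least $s$ neighbours in every class of $B$, since otherwise $s$ of them would be completely joined to the same $K_q(s)$. Every other vertex has at most $(q-1)\ell+s=\gamma|B|$ neighbours in $B$. There are at most $n$ copies in the family, so \eqref{split} gives
\[
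2e(G)\le\gamma n(n-u)+\gamma u(n-u)+\gamma u^2+O(n)=\gamma n^2+O(n)\le\beta n^2+O(1).\qedhere
\]
\end{proof}

\section{Conclusion}\label{concl}

Inequality \eqref{tau} also shows that, for some $c=c(H)>0$ and all large $n$, an $H$-free graph with at least $t_k(n)-cn$ edges is $k$-partite. This recovers another result of Simonovits \cite{Sim}, apart from the value of $c$.

We have made no attempt to optimise constants. For cliques, the asymptotically best constant in Theorem \ref{main} was found in \cite{BCLLP}, and the exact answer for $f\le\delta_kn^2$ in \cite{KRS}; the argument above does not give these. Nor have we revisited the lower bound constructions of \cite{RS}, or the improved bounds proved there when $H$ lies in a blow-up of the Mycielskian of $K_k$. It would be interesting to know whether a more careful count over the packing yields sharp constants for general $H$.

\end{document}
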